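# A short proof of Murray's theorems on real subpairs and dihedral 2-blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray showed that the defect couple of a real 2-block determines its real subpairs. For dihedral defect groups he also found the Frobenius–Schur indicators and the components of the involution module. We derive these results from a squaring identity, one relative trace computation, and a new description of the involution module of an arbitrary real nilpotent 2-block.

## 1. Results

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic 2. Blocks are identified with their idempotents. For $a=\sum a_gg\in kG$ put $a^\circ=\sum a_gg^{-1}$. Throughout, $b$ is a real block of $kG$, so $b^\circ=b$. The Frobenius–Schur indicator is denoted by $\epsilon$.

Put $\Omega_x=\{t\in G:t^2=x\}$ and $\Omega=\Omega_1$. Conjugation makes $k\Omega_x$ a $kC_G(x)$-module, whose action we write with a dot. A *component* is an indecomposable direct summand.

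By Gow [G], the support of $b$ contains a real class whose sum is not killed by the central character of $b$. Let $c_0$ lie in such a class, let $E$ be a Sylow 2-subgroup of $N_G(\{c_0,c_0^{-1}\})$, and put $D=C_E(c_0)$. Then $D$ is a defect group of $b$, and $(D,E)$ is called a *defect couple*. Its *defect coset* is
$$K=\{t\in E:c_0^t=c_0^{-1}\}.$$
For the principal block $K=D=E$; otherwise $K=E\setminus D$. The block is *strongly real* if $K\cap\Omega\neq\emptyset$.

In a subpair $(Q,f)$, we regard $f$ as a block of $C_G(Q)$, and (strong) reality refers to that group, as in [M, Lemma 5.5]. A *Sylow subtriple* $(D,b_D,E)$ consists of a maximal $b$-subpair $(D,b_D)$ and a group $E\le N_G(D)$ stabilizing $\{b_D,b_D^\circ\}$, such that the block of $EC_G(D)$ covering $b_D$ is real with defect couple $(D,E)$. For $Q\le D$, let $(Q,b_Q)$ be the unique subpair below $(D,b_D)$.

**Theorem A** ([M, Theorems 2.7 and 3.2]). *Let $(D,b_D,E)$ be a Sylow subtriple.*

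1. *A $b$-subpair is real if and only if it is conjugate to some $(Q,b_Q)$ with $C_K(Q)\ne\emptyset$. It is strongly real if and only if it is conjugate to one with $C_K(Q)\cap\Omega\neq\emptyset$.*
2. *Let $T\subseteq\Omega$ be a conjugacy class. Each component of $b\cdot kT$ has a vertex contained in some $C_D(t)$ with $t\in T\cap K$. Those of these groups that are maximal up to $G$-conjugacy are vertices of components.*

For the dihedral case let $D=\langle s,y\mid s^n=y^2=1,\ s^y=s^{-1}\rangle$, where $n\geq4$ is a power of 2. Put
$$z=s^{n/2},\quad S=\langle s\rangle,\quad Z=\langle z\rangle,\quad X=\langle y,z\rangle,\quad Y=\langle ys,z\rangle .$$
There are five types of $E$ (see §5):

- (a) $D$ or $D\times C_2$;
- (b) the central product $D*C_4$;
- (c) dihedral;
- (d) semidihedral;
- (e) $S\rtimes C_2^2$ with faithful action, where $n\ge8$.

The decomposition matrix of $b$ lies in one of six families (see §6). They are named after (i) nilpotent blocks; (ii), (iii) $\mathrm{PGL}_2(q)$ with $q\equiv1,3 \pmod 4$; (iv) $A_7$; (v), (vi) $\mathrm{PSL}_2(q)$ with $q\equiv1,3\pmod 4$.

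Let $\epsilon_1,\dots,\epsilon_4$ be the indicators of the four characters of height zero. Let $\eta'$ be the common indicator of the $n/4$ characters in the largest 2-conjugate family of height one.

**Theorem B** ([M, §§7–12, Table 2], sharpened in [S2]). *Let $D$ be dihedral as above.*

1. *The remaining characters of height one have indicator $+1$, and, with suitable numbering, $b$ appears in the following table.*

| type | family | $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ | $\eta'$ | vertices of the components of $b\cdot k\Omega$ |
|---|---|---|---|---|
| (a) | i–v | $++++$ | $+$ | $D,D,X,Y$ |
| (a) | vi | $++0\,0$ | $+$ | $D,D,X,Y$ |
| (b) | i | $++++$ | $-$ | $S$ |
| (c) | i, v | $++0\,0$ | $+$ | $Z$ |
| (c) | vi | $++++$ | $+$ | $Z$ |
| (d) | i, v | $++0\,0$ | $-$ | none |
| (e) | i, ii, v | $++++$ | $0$ | $\langle s^2,y\rangle,\ X$ |

2. *The components of $b\cdot k\Omega$ correspond bijectively to the $D$-classes in $K\cap\Omega$. The component belonging to $t$ has vertex $C_D(t)$, and in family (i) it has composition length $|D:C_D(t)|$. In type (a), the two components with vertex $D$ are isomorphic.*
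3. *In type (c), $b\cdot k\Omega$ is its own Heller translate. Its projective cover is that of $M_1$ in families (i) and (v), and that of $M_1\oplus M_2\oplus M_3$ in family (vi). Here the $M_j$ are the simple modules, numbered as in §6.*

### Previous work, and what is new

The only earlier proof I know is Murray's. Sambale [S2] starts from Murray's table, removes its two non-nilpotent rows of type (b), and constructs examples for the other rows.

Murray proves Theorem A with Clifford theory for defect couples, chains of normalizer subtriples, and induction through quotient groups. For Theorem B he uses a five-case analysis of Galois actions, followed by a separate module-theoretic argument for each type of $E$. He also relies on his earlier results on projective components, strongly real blocks, and cyclic and Klein four defect groups [M1, M2, M3].

The proof below uses none of those results and no induction. Theorem A follows from one trace computation. The components in Theorem B are counted by one argument for all types and families. The indicators come from three integer equations and one inequality. The main new ingredient holds for all defect groups.

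**Theorem C.** *Let $b$ be real and nilpotent, and let $x$ be a central 2-element of $G$. Under Puig's Morita equivalence between $kGb$ and $kD$, the module $b\cdot k\Omega_x$ corresponds to the conjugation module $k[K\cap\Omega_x]$.*

This also proves the nilpotent case of Conjecture C of [S1] and, by a reduction given there, Conjecture B of [S1].

The actions of $G\times C_2$ and $G\wr C_2$ on $kG$, and the view of $k\Omega$ as a Brauer quotient of $kG$, are Murray's ideas [M1, M2, M3]. Weighting generalized decomposition numbers by indicators goes back to Brauer and is used in [M].

## 2. Tools

If a 2-group $R$ permutes the set $G$, let $\mathrm{Br}_R(a)$ be the part of $a\in kG$ supported on the $R$-fixed elements. For $R$-fixed $a$, we have $\mathrm{Br}_R(a)=0$ exactly when $a$ is a sum of traces from proper subgroups of $R$. Linear maps commuting with $R$ preserve this condition.

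Besides Brauer's main theorems and Green's theory of vertices, we use three textbook facts [T, §§27, 40, 49, 50].

**(F1)** Given a maximal $b$-subpair $(D,b_D)$, there is an idempotent $i\in(kGb)^D$ with $\mathrm{Br}_D(i)=b_D$ and $\mathrm{Br}_Q(i)\in kC_G(Q)b_Q$ for all $Q\le D$. Namely, decompose $b$ primitively in $(kGb)^D$ and add up the source idempotents belonging to $b_D$. These summands are conjugate to one another.

**(F2)** (Broué) Let $T\subseteq G$ be closed under conjugation. A 2-group $Q$ lies in a vertex of a component of $b\cdot kT$ if and only if $f\cdot k[T\cap C_G(Q)]\ne0$ for some $b$-subpair $(Q,f)$. The components with vertex $Q$ correspond, with multiplicities, to the projective components of these $k[N_G(Q,f)/Q]$-modules, where $f$ is taken up to $N_G(Q)$-conjugacy.

**(F3)** (Puig [P]) If $b$ is nilpotent, then $ikGi\cong\mathrm{End}_k(V)\otimes kD$, with $di\mapsto d_V\otimes d$ for $d\in D$. Here $V$ is a $kD$-module, and $\mathrm{End}_k(V)$ has a $D$-stable basis with a fixed element. The rule $iM\cong V\otimes M'$ defines a vertex-preserving Morita equivalence $M\mapsto M'$ from $kGb$ to $kD$.

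### Squaring

Let $A$ be a $k$-algebra. Let $U$ be an $A\otimes A$-module with a linear map $\iota$ such that $\iota^2=1$ and $\iota(a\otimes a')=(a'\otimes a)\iota$. Put
$$\widehat U=\ker(1+\iota)/\operatorname{im}(1+\iota).$$
If $\iota m=m$, then $(a\otimes a'+a'\otimes a)m=(1+\iota)(a\otimes a')m$. Hence $a\mapsto a\otimes a$ makes $\widehat U$ an $A$-module, with scalars acting through their squares. If $\iota$ permutes a basis of $U$, the fixed basis vectors form a basis of $\widehat U$, since $k$ is perfect.

Take $A=U=kG$, with $(a\otimes a')m=am{a'}^\circ$ and $\iota m=xm^\circ$, where $x\in Z(G)$. The fixed group elements are those of $\Omega_x$. Therefore
$$\widehat{kG}=k\Omega_x,\qquad a\cdot t=\text{the class of }ata^\circ\quad(t\in\Omega_x).\tag{1}$$

**Lemma 1.**

1. *For a block $f$ of $G$ and $t\in\Omega_x$, we have $f\cdot t\neq0$ if and only if $f$ is real and $t$ inverts an element of $\operatorname{supp}f$.*
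2. *If $D\ne1$, then $b\cdot k\Omega$ has no projective component.*

*Proof.* We have $ftf^\circ=ff^\circ t$, which equals $ft$ if $f$ is real and $0$ otherwise. Also $ht\in\Omega_x$ if and only if $h^t=h^{-1}$. This proves part 1.

The socle $J$ of $kGb$ is an ideal with $J^\circ=J$. Since $D\neq1$, it lies in the radical, so $J^2=0$. By (1), $J$ annihilates $k\Omega$. But $J$ annihilates no nonzero projective $kGb$-module. ∎

Part 2 was first proved in [M1].

## 3. Proof of Theorem A

Let $\Gamma=G\times\langle\sigma\rangle$, with $\sigma$ of order 2, act on $kG$ by conjugation and by $a^\sigma=a^\circ$. It permutes the $b$-subpairs and preserves inclusion. We first construct a coset $K$, and afterwards identify it with the defect coset.

Fix a maximal $b$-subpair $(D,b_D)$, with stabilizers $N\le G$ and $\tilde N\le\Gamma$. Maximal subpairs are $G$-conjugate, so $|\tilde N:N|=2$.

The central character $\omega$ of $b_D$ is $\tilde N$-invariant and $\omega(b_D)=1$. So some $\tilde N$-orbit $O\subseteq\operatorname{supp}b_D$ has sum $O^+$ with $\omega(O^+)\ne0$. The group $N$ is transitive on $O$, since two $N$-orbits would give equal contributions, which cancel.

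Choose $c\in O$ and a Sylow 2-subgroup $P$ of $\tilde N_c$. Then $D\le P$, and $P\not\le G$ by transitivity. Since $\mathrm{Br}_{P\cap G}(b_D)\neq0$, maximality gives $P\cap G=D$. Thus
$$P=D\cup K\sigma\ \text{ for a coset $K$ of $D$ in $G$},\qquad \mathrm{Tr}_D^N(c)=O^+ .$$

Take $i$ as in (F1), and let $i'$ be its image under $P\setminus D$. The elements of $P\setminus D$ are anti-automorphisms that swap $i$ and $i'$. Hence the map $a\mapsto iai'$ commutes with $P$. Also $\mathrm{Br}_D(i')=b_D$, so $c\in\operatorname{supp}(ii')$.

**Proposition 2.** *Let $(Q,f)$ be a $b$-subpair stabilized by a 2-group $R\le\Gamma$. Then $\mathrm{Br}_R(f)\neq0$ if and only if $(Q,f)\le(D,b_D)^g$ and $R\le P^g$ for some $g\in G$.*

*Proof.* Replacing $R$ by $QR$, we may assume $Q\le R$.

Suppose $g$ exists, say $g=1$. The map $a\mapsto \mathrm{Br}_Q(i)\,a\,\mathrm{Br}_Q(i')$ on $kC_G(Q)$ commutes with $R$ and sends $f$ to $\mathrm{Br}_Q(ii')$. The support of this image contains the $R$-fixed element $c$. So $\mathrm{Br}_R(f)\ne0$.

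For the converse put $u=\mathrm{Tr}_P^\Gamma(ici')=\mathrm{Tr}_D^G(ici')\in Z(kGb)$. Then
$$b_D\mathrm{Br}_D(u)=b_D\mathrm{Tr}_D^{N_G(D)}(b_Dc)=b_DO^+$$
is not nilpotent, so $u$ is a unit of the local algebra $Z(kGb)$. Hence $b=\mathrm{Tr}_P^\Gamma(a)$, where $a=u^{-1}ici'\in ikG$. This gives
$$f=f\,\mathrm{Br}_Q(b)=\sum_{Pg\in P\backslash\Gamma}f\,\mathrm{Br}_Q(a^g),$$
with representatives $g\in G$. The group $R$ permutes the summands as it permutes the cosets. If $\mathrm{Br}_R(f)\ne0$, some $R$-fixed coset $Pg$ must therefore have a nonzero summand. Then $R\le P^g$, so $Q\le D^g$, and $f\,\mathrm{Br}_Q(i^g)\neq0$. By (F1), $(Q,f)\le(D,b_D)^g$. ∎

**Identifying $K$.** Taking $Q=1$ shows that every subgroup of $\Gamma$ of order $2|D|$ that fixes an element of $\operatorname{supp}b$ is conjugate to $P$. A defect couple $(D_1,E_1)$ with coset $K_1$ gives such a subgroup, namely $D_1\cup K_1\sigma$. So these subgroups correspond exactly to the defect couples, and $K$ is a defect coset.

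If $(D_1,f,E_1)$ is a Sylow subtriple, the block of $E_1C_G(D_1)$ covering $f$ is $f$ when $f$ is real, and $f+f^\circ$ otherwise. In both cases $D_1\cup K_1\sigma$ fixes $f$ and an element of its support. By Proposition 2, the triple is conjugate to $(D,b_D,D\cup K)$. So we may work with the triple just constructed.

**Corollary 3.** *Let $Q\le D$ with $C_K(Q)\neq\emptyset$, and let $G_1$ be $C_G(Q)$ or $N_D(Q)C_G(Q)$. Then $b_Q$ is a real block of $G_1$. If it has defect group $D\cap G_1$, it has defect coset $K\cap G_1$.*

*Proof.* The group $P\cap(G_1\times\langle\sigma\rangle)$ has order $2|D\cap G_1|$. It normalizes $Q$, so it fixes $b_Q$, and hence $b_Q$ is real. By Proposition 2 it fixes an element of $\operatorname{supp}b_Q$. Now apply the identification above in $G_1$. ∎

*Proof of Theorem A.* Let $(Q,f)$ be a $b$-subpair and $t\in C_G(Q)$ a 2-element. Then $t\sigma$ fixes $f$ exactly when $f$ is real. Proposition 2 with $R=\langle t\sigma\rangle$ gives
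$$f\text{ is real and }t\text{ inverts an element of }\operatorname{supp}f
\iff (Q,f)\le(D,b_D)^g,\ t\in K^g\text{ for some }g\in G.\tag{2}$$
If $f$ is real, apply (2) also to the group $C_G(Q)$ and its subpair $(1,f)$. It shows that the elements $t$ on the left are exactly the members of the defect cosets of $f$. This proves part 1.

By (F2), Lemma 1 and (2), a 2-group lies in a vertex of a component of $b\cdot kT$ exactly when it is conjugate into $C_D(t)$ for some $t\in T\cap K$. This proves part 2. ∎

## 4. Proof of Theorem C

Let $H=D\wr\langle\sigma\rangle$ act on $kG$ by $(d,d')m=dm{d'}^{-1}$ and $\sigma m=m^\circ$. Then $U=ikGi^\circ$ is a direct summand of this permutation module. It is also an $A\otimes A$-module, where $A=ikGi=\mathrm{End}(V)\otimes kD$.

Splitting off the matrix algebra $\mathrm{End}(V\otimes V)$ gives
$$U=(V\otimes V)\otimes L$$
for a $k[D\times D]$-module $L$. The composite of $\sigma$ with the flip of $V\otimes V$ commutes with this matrix algebra, so it acts on $L$ alone. Thus the decomposition is a tensor product of $kH$-modules.

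The projective modules $kGi$ and $kGi^\circ$ have the same dimension, and $b$ has only one simple module, so they are isomorphic. Hence $\dim U=\dim A$, that is, $\dim L=|D|$.

The coset $K$ is an $H$-orbit of length $|D|$. **We claim that $L\cong kK$.**

By (F3), $\mathrm{End}(V\otimes V)$ has an $H$-stable basis with a fixed element, and so has a trivial summand. Hence $L$ is a summand of $(V\otimes V)^*\otimes U$, and therefore of $(V\otimes V)^*\otimes kG$. By Green's indecomposability theorem, every component of $L$ is induced from a stabilizer $H_g$ with $g\in G$. But
$$|H:H_g|\ge|Dg|=\dim L.$$
So $L\cong k[H/H_g]$ for one $g$, with $|H:H_g|=|D|$. In particular, $U$ is induced from $H_g$.

Let $t\in K$. The element $iti^\circ=ii't$ of $U$ is fixed by $H_t$, and $ct$ lies in its support. Since $D$ centralizes $c$ and $K$ inverts it, the map $t\mapsto ct$ on $K$ commutes with $H$. So $H_t$ fixes $ct$, and $U$ has a nonzero Brauer quotient at $H_t$. Therefore $H_t$ is conjugate into $H_g$. Their orders agree, which proves the claim.

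The central 2-element $x$ lies in $D$. It acts on $V$ as a scalar, hence trivially. So $\iota=(x,1)\sigma$ acts on $U=V\otimes V\otimes kK$ by
$$v\otimes w\otimes t\mapsto w\otimes v\otimes xt^{-1}.$$
If $(v_j)$ is a basis of $V$, then $\widehat U$ has the basis $v_j\otimes v_j\otimes t$ with $t\in K\cap\Omega_x$. The matrix units of $\mathrm{End}(V)$ and the elements of $1\otimes D$ act on this basis just as they act on the vectors $v_j\otimes t$. So $\widehat U\cong V\otimes k[K\cap\Omega_x]$ as $A$-modules. By (1), also $\widehat U=i\cdot k\Omega_x$. ∎

### Indicators and square roots

For $x\in D$ put $b_x=b_{\langle x\rangle}$ and
$$r(x)=|K\cap\Omega_x|.$$
If $h\in C_G(x)$ has odd order, the square roots of $xh$ correspond to the elements of $\Omega_x$ that commute with $h$. Their number is $\sum_{\chi\in\mathrm{Irr}(G)}\epsilon(\chi)\chi(xh)$. So Brauer's second main theorem gives the known formula (see [S2, §4])
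$$\sum_{\chi\in\mathrm{Irr}(b)}\epsilon(\chi)d^x_{\chi\varphi}=[k\Omega_x:\varphi]\qquad(\varphi\in\mathrm{IBr}(b_x)).\tag{3}$$
We omit $\varphi$ when it is unique.

**Corollary 4.** *Suppose $b_x$ is nilpotent with defect group $C_D(x)$, and that either $C_K(x)\ne\emptyset$ or $b_x$ is not real. Then $\sum_\chi\epsilon(\chi)d^x_\chi=r(x)$.*

*Proof.* In the first case combine (3), Corollary 3, and Theorem C for $C_G(x)$. In the second case both sides vanish, by Lemma 1 and Corollary 3. ∎

*Remark.* If $b$ is nilpotent, Theorem A shows that the hypotheses hold for every $x\in D$. The case $x=1$ is Conjecture C of [S1] for $b$. By [S1, Theorem 14], these equations imply Conjecture B there: some height-preserving bijection $\lambda\mapsto\chi_\lambda$ from $\mathrm{Irr}(D)$ to $\mathrm{Irr}(b)$ satisfies $\epsilon(\chi_\lambda)=|D|^{-1}\sum_{t\in K}\lambda(t^2)$.

## 5. Dihedral defect groups: the involution module

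From now on $D$ is dihedral. We identify $K$ with $P\setminus D$ by $t\mapsto t\sigma$. This preserves squares and the action on $D$. For the principal block $P=D\times C_2$; otherwise $P\cong E$.

### The five types

Let $e\in P\setminus D$. Since $-1$ is not a square modulo $n$, we have $e^2\in S$, so $e$ acts on $S$ with order at most 2. Replacing $e$ by $ye$ if necessary, we may assume that $s^e=s$, or that $n\ge8$ and $s^e=sz$. Multiplying $e$ by a power of $s$, we may also assume $y^e\in\{y,ys\}$.

Suppose $y^e=y$. Then $e^2\in Z$. If $s^e=sz$ and $e^2=z$, replace $(e,y)$ by $(es^{n/4},ys)$ to get $e^2=1$.

Suppose $y^e=ys$. Then $y^{e^2}=yss^e$, so $e^2$ is an odd power of $s$. This forces $s^e=s$, and then $e^2\in\{s,sz\}$.

So we obtain the following list, in which $K=\{es^j,\ yes^j:0\le j<n\}$.

| type | $s^e,\ y^e,\ e^2$ | $(es^j)^2$ | $(yes^j)^2$ | $r(s)$ | $r(z)$ | $D$-classes in $K\cap\Omega$ |
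|---|---|---|---|---|---|---|
| (a) | $s,\ y,\ 1$ | $s^{2j}$ | $1$ | $0$ | $2$ | $e,\ ez,\ ye,\ yes$ |
| (b) | $s,\ y,\ z$ | $s^{2j}z$ | $z$ | $0$ | $n+2$ | $es^{n/4}$ |
| (c) | $s,\ ys,\ s$ | $s^{2j+1}$ | $1$ | $2$ | $0$ | $ye$ |
| (d) | $s,\ ys,\ sz$ | $s^{2j+1}z$ | $z$ | $2$ | $n$ | none |
| (e) | $sz,\ y,\ 1$ | $s^{2j}z^j$ | $z^j$ | $0$ | $n/2+2$ | $e,\ ye$ |

In every type, $r(x)=2-r(s)$ for $x\in\langle s^2\rangle\setminus Z$. The centralizers in $D$ of the representatives in the last column are the groups listed in Theorem B.

### Local structure

By Brauer [B], the fusion of subpairs is generated by $D$ and, possibly, automorphisms of order 3 of $X$ and of $Y$. The block is nilpotent exactly when neither occurs.

Call $Q\le D$ *standard* if $z\in Q$, or if $|Q|=2$ and $Q$ is not fused to $Z$. Standard subgroups are fully normalized. Every nontrivial subpair is conjugate to $(Q,b_Q)$ for a standard $Q$, unique up to $D$-conjugacy.

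For standard $Q$ put
$$C=C_G(Q),\qquad N_0=N_D(Q)C,\qquad N=N_G(Q,b_Q).$$
Then $N=N_0$, unless $Q$ is a four-group and $N/C\cong\mathfrak S_3$.

As a block of $C$ or of $N_0$, $b_Q$ has defect group $C_D(Q)$ or $N_D(Q)$, respectively. Both blocks are nilpotent. Indeed, their defect groups are cyclic, four-groups or dihedral, and a central involution of $C$ or $N_0$ rules out automorphisms of order 3.

By Theorem A, $b_Q$ is real exactly when $C_K(Q)\neq\emptyset$. (The only standard subgroup that can be fused outside its $D$-class is $Z$, which $K$ centralizes.) Hence Corollary 4 applies to every $x\in S\setminus\{1\}$.

### Proof of Theorem B(2)

By Lemma 1 there are no projective components. By (F2), we must count the projective components of the $k[N/Q]$-module
$$M_Q=b_Q\cdot k[\Omega\cap C]$$
for each standard $Q$.

This number does not change on restriction to $N_0/Q$. To see this, suppose $N/C\cong\mathfrak S_3$. Then the image of $b_Q$ in $k[C/Q]$ has defect zero. Its simple module extends to an $N$-module $W$, because $H^2(\mathfrak S_3,k^\times)=1$. So $M_Q=W\otimes W'$ for a $k\mathfrak S_3$-module $W'$. Each of the three indecomposable $k\mathfrak S_3$-modules stays indecomposable on a subgroup of order 2, and is projective exactly when its restriction is.

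By (F2) for $N_0$, we are therefore counting the components of $b_Q\cdot k[\Omega\cap N_0]$ with vertex $Q$. By Corollary 3 and Theorem C, they correspond to the $N_D(Q)$-classes of elements $t\in K\cap\Omega$ with $C_D(t)\cap N_D(Q)=Q$. (If $b_Q$ is not real, both sets are empty.) Since normalizers grow in 2-groups, the condition says that $C_D(t)=Q$.

Every $C_D(t)$ contains $z$ and so is standard. This gives the bijection and the vertices. The lengths in family (i) come from Theorem C. Finally, for $Q=D$ the image of $b_Q$ in $k[N/Q]$ has only one indecomposable module, so all components with vertex $D$ are isomorphic. ∎

### Type (b) forces nilpotency

In type (b), let $Q\in\{X,Y\}$. The block $b_Q$ of $C$ has defect coset $Qe$, all of whose elements have square $z$. Its defect cosets are $C$-conjugate and are permuted by $N$. So $N$ fixes $z$, and $b$ is nilpotent. This recovers [S2, Proposition 2].

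## 6. Dihedral defect groups: the indicators

### Classical input

We use the same two inputs as [M].

The first is Gow's theorem [G, Theorem 5.6]: if $E/D'$ splits over $D/D'$, then all characters of height zero in $b$ have non-negative indicator. It applies because $(ye)^2\in Z\le D'$.

The second is the list of decomposition numbers [B, CP, E]. The characters of height zero are $\chi_1,\dots,\chi_4$. Those of height one are $\chi_\mu=\chi_{\bar\mu}$, for $\mu\in\mathrm{Irr}(S)$ with $\mu^2\ne1$. Characters $\mu$ of the same order give Galois conjugate $\chi_\mu$. Let $\lambda\in\mathrm{Irr}(S)$ have order 2. There are signs $\delta_j$, and signs $\gamma(x)$ depending only on the order of $x$, such that for $x\in S\setminus\{1\}$
$$d^x_{\chi_j}=\begin{cases}\gamma(x)\delta_j&(j=1,2),\\ \gamma(x)\delta_j\lambda(x)&(j=3,4),\end{cases}\qquad d^x_{\chi_\mu}=\gamma(x)(\mu+\bar\mu)(x).\tag{4}$$

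Write $\chi^0$ for the restriction of $\chi$ to elements of odd order. In the next table, a string of digits lists the multiplicities of the simple modules $M_1,M_2,M_3$.

| family | $\chi_1^0,\ \chi_2^0$ | $\chi_3^0,\ \chi_4^0$ | $\chi_\mu^0$ | $\delta_1\delta_2\delta_3\delta_4$ | $\ell(M_1),\dots$ |
|---|---|---|---|---|---|
| i | 1, 1 | 1, 1 | 2 | $++++$ | $1$ |
| ii | 10, 11 | 10, 11 | 21 | $++++$ | $1,0$ |
| iii | 10, 11 | 10, 11 | 01 | $-+-+$ | $-1,2$ |
| iv | 100, 110 | 101, 111 | 010 | $-+-+$ | $-1,2,0$ |
| v | 100, 111 | 110, 101 | 211 | $++++$ | $1,0,0$ |
| vi | 100, 111 | 010, 001 | 011 | $-+++$ | $-1,1,1$ |

The pairing and the signs are forced by column orthogonality, which gives $\delta_1\chi_1^0+\delta_2\chi_2^0=\chi_\mu^0=\delta_3\chi_3^0+\delta_4\chi_4^0$. The last column defines an additive function $\ell$ on Brauer characters, with $\ell(\chi_j^0)=\delta_j$ and $\ell(\chi_\mu^0)=2$.

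### Real characters

Since $P$ stabilizes $(D,b_D)$, conjugation by $e$, viewed in $K$, takes $(x^{-1},b_x^\circ)$ to $(x',b_{x'})$, where $x'=(x^e)^{-1}$. Hence $d^x_{\bar\chi}=d^{x'}_\chi$.

Take $x=s$ and $x=z$ in (4). We find that complex conjugation preserves each of the pairs $\{\chi_1,\chi_2\}$ and $\{\chi_3,\chi_4\}$. We also find that $\chi_\mu$ is non-real exactly when the type is (e) and $\mu$ is faithful.

By Gow's theorem, the two members of a pair both have indicator 1 or both have indicator 0. The latter requires equal degrees. Put
$$\alpha=\delta_1\epsilon_1+\delta_2\epsilon_2,\qquad\beta=\delta_3\epsilon_3+\delta_4\epsilon_4.$$
The table gives
$$\begin{array}{c|ccccc}\text{family}&\text{i}&\text{ii}&\text{iii, iv}&\text{v}&\text{vi}\\ \hline(\alpha,\beta)&(2\epsilon_1,2\epsilon_3)&(2,2)&(0,0)&(2,2\epsilon_3)&(0,2\epsilon_3)\end{array}\tag{5}$$
Every pair whose indicator does not appear in (5) has indicator 1. So $\alpha,\beta\in\{0,2\}$, and in each family they determine the $\epsilon_j$.

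### Three equations

Define a function on $S$ by
$$F=\alpha+\beta\lambda+\sum_{\mu^2\neq1}\epsilon(\chi_\mu)\,\mu .$$
By (4) and Corollary 4, $F(x)=\gamma(x)r(x)$ for $x\ne1$.

Let $\eta_h=\epsilon(\chi_\mu)$ for $\mu$ of order $h$, so that $\eta'=\eta_n$. Summing roots of unity gives
$$F(s)=\alpha-\beta,\qquad F(s^2)=\alpha+\beta-2\eta_4,\qquad F(s^h)-F(s^{h/2})=h(\eta_h-\eta_{2h})$$
for powers $h$ of 2 with $4\le h\le n/2$. If $h\le n/4$, the last difference has absolute value at most 4 and is divisible by 8, so it is zero. Thus $\eta_4,\dots,\eta_{n/2}$ have a common value $\eta=\pm1$. If $n=4$, set $\eta=1$.

With $\kappa=\alpha+\beta-2\eta$, the values of $F$ at $s$, $s^2$ and $z$ give
$$|\alpha-\beta|=r(s),\qquad|\kappa|=2-r(s),\qquad\kappa+\tfrac n2(\eta-\eta')=\gamma(z)r(z).\tag{6}$$
For $n=4$, the second equation follows from the first.

### One inequality

Let $\pi$ be the $b$-part of the permutation character of $G$ on $\Omega$. By (3), $\pi^0=\sum\epsilon(\chi)\chi^0$, so $\ell(\pi^0)=F(1)$.

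The number $d^z_\pi$ is the composition length of $b_z\cdot k[\Omega\cap C_G(z)]$, which is $r(1)$ by Theorem C. By (4), $\gamma(z)d^z_\chi\le\ell(\chi^0)$ for every $\chi\in\mathrm{Irr}(b)$. Summing over the constituents of $\pi$ gives
$$\gamma(z)r(1)\le F(1).\tag{7}$$

### Proof of Theorem B(1)

*Types (c) and (d).* The first two equations of (6) give $\{\alpha,\beta\}=\{0,2\}$ and $\kappa=0$, so $\eta=1$. The third gives $\eta'=1$ in type (c) and $\eta'=-1$ in type (d). By (5), the family is (i), (v) or (vi), with the stated $\epsilon_j$, up to swapping the pairs in family (i). In family (vi), $M_1$ occurs twice in $\pi^0$. This excludes type (d), where $b\cdot k\Omega=0$.

*Types (b) and (e).* Here $|\kappa|=2$, and $\eta'=0$ in type (e). The third equation forces $\kappa=2\eta$, and also $\eta'=-\eta$ in type (b). Then $\alpha+\beta=4\eta$, so $\eta=1$ and $\alpha=\beta=2$. By (5), all $\epsilon_j=1$ and the family is (i), (ii) or (v). In type (b) it is (i), by §5.

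*Type (a).* Here $\alpha=\beta$. If both are 2, then (6) gives $\eta=\eta'=1$. By (5), all $\epsilon_j=1$ and the family is (i), (ii) or (v).

If both are 0, then (6) gives $\eta=\eta'$ when $n\ge8$. So for every $n$, all characters of height one have indicator $\eta'$. Hence $F(1)=(n-2)\eta'$ and $F(z)=-2\eta'$, which means $\gamma(z)=-\eta'$. Since $r(1)=n+2$, inequality (7) forces $\eta'=1$. Family (i) is impossible, because Corollary 4 with $x=1$ would give $F(1)=r(1)$. By (5), the family is (iii), (iv) or (vi), with the stated $\epsilon_j$. ∎

### Proof of Theorem B(3)

In type (c), the module $M=b\cdot k\Omega$ is indecomposable with vertex $Z$. Its Green correspondent is $b_z\cdot k[\Omega\cap C_G(z)]$. By Theorem C, this corresponds to $k[D/Z]$, which is its own Heller translate. So $M$ is its own Heller translate, and its projective cover has Brauer character $2\sum\epsilon(\chi)\chi^0$.

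By the tables, this is the Brauer character of the projective cover of $M_1$ in families (i) and (v), and of $M_1\oplus M_2\oplus M_3$ in family (vi). Projective modules are determined by their Brauer characters. ∎

## References

[B] R. Brauer, *On 2-blocks with dihedral defect groups*, Symposia Mathematica XIII (1974), 367–393.

[CP] M. Cabanes and C. Picaronny, *Types of blocks with dihedral or quaternion defect groups*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 39 (1992).

[E] K. Erdmann, *Blocks of Tame Representation Type and Related Algebras*, Lecture Notes in Mathematics 1428, Springer, 1990.

[G] R. Gow, *Real-valued and 2-rational group characters*, J. Algebra 61 (1979).

[M] J. Murray, *Real subpairs and Frobenius–Schur indicators of characters in 2-blocks*, J. Algebra 322 (2009); arXiv:0811.1522.

[M1] J. Murray, *Projective modules and involutions*, J. Algebra 299 (2006); arXiv:math/0403388.

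[M2] J. Murray, *Strongly real 2-blocks and the Frobenius–Schur indicator*, Osaka J. Math. 43 (2006).

[M3] J. Murray, *Components of the involution module in blocks with cyclic or Klein-four defect group*, J. Group Theory 11 (2008).

[P] L. Puig, *Nilpotent blocks and their source algebras*, Invent. Math. 93 (1988).

[S1] B. Sambale, *Real characters in nilpotent blocks*, arXiv:2301.13440.

[S2] B. Sambale, *Real blocks with dihedral defect groups revisited*, arXiv:2304.14639.

[T] J. Thévenaz, *$G$-Algebras and Modular Representation Theory*, Oxford University Press, 1995.
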